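\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\poi}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcounter{mycount}
\newenvironment{romlist}{\begin{list}{\rm(\roman{mycount})}%
 {\usecounter{mycount}\labelwidth=1cm\itemsep 0pt}}{\end{list}}

\begin{document}
\title{Random Direction Stable Poisson Graphs\\ with General Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the points of a Poisson process on $\RR$ i.i.d.\ numbers of stubs,
direct each stub by a fair coin, and join the stubs into a simple graph by
stable matching. Deijfen, Holroyd and Peres showed that there is no infinite
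component when every degree is $2$, and asked about other degree
distributions. We prove that there is none whenever the degree $D$ has a
finite third moment. This is sharp: there are laws with $\PP(D>k)=O(k^{-3})$
that give an infinite component. Power laws with tail exponent below $2$
always percolate, while both behaviours occur for every exponent in $(2,3]$.
We also find the order of the edge length tail when $\E D^3<\infty$.
\end{abstract}

\section{Introduction}

Let $\poi$ be a rate-one Poisson process on $\RR$ whose points carry i.i.d.\
numbers of stubs. The common law $\mu$ is supported on $\{1,2,\ldots\}$, and
$D$ denotes a variable with this law. Deijfen, Holroyd and Peres \cite{DHP}
studied two ways of joining the stubs into a simple graph, both derived from
stable marriage. In the stable multi-matching of \cite{DHH} a stub may be
joined in either direction. In the random direction stable multi-matching,
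which is our subject, its direction is chosen in advance.

For the latter scheme, \cite[Theorem 1.2]{DHP} states that all components are
finite if $D\equiv2$, and that the average edge length at a typical point has
infinite $1/2$-moment if $D$ is bounded. The first statement rests on a
description of the components that is special to degree $2$. Percolation for
other laws is the first open problem in that paper, and we know of no later
result on it. For the scheme without prescribed directions, Bj\"orklund,
Falgas-Ravry and Holmgren \cite{BFH} found percolating laws with infinite
mean, and Deijfen and Lopes \cite{DL} ruled out percolation in the two-colour
version with degree $2$.

\subsubsection*{Random direction stable multi-matching}

Label the points of $\poi$ by $\Z$ in increasing order. Point $x$ has $D_x$
stubs. Of these, $R_x\sim\mathrm{Binomial}(D_x,1/2)$ point right and
$L_x=D_x-R_x$ point left. The pairs $(L_x,R_x)$, called {\bf marks}, are
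i.i.d., and $(L,R)$ denotes a generic mark. Edges are defined by induction on
$y-x$. For $x<y$,
\begin{equation}\label{rule}
\begin{array}{l}
\text{$x$ and $y$ are adjacent if and only if, strictly between them,}\\
\text{$x$ has fewer than $R_x$ neighbours and $y$ has fewer than $L_y$.}
\end{array}
\end{equation}
By \cite[Proposition 2.1]{DHP}, this is the a.s.\ unique stable
multi-matching that respects the directions. By \cite[Proposition 1.1]{DHP},
it has at most one infinite component. The procedure goes back to Deijfen and
Meester \cite{DM}, whose version allows multiple edges.

\subsection{Results}

Our first result replaces the assumption $D\equiv2$ by a tail condition.

\begin{theorem}\label{th:none}
Suppose that for some integer $K\geq1$,
\begin{equation}\label{cond}
K\,\E[D^2;D>K]\leq 1/144.
\end{equation}
Then almost surely the random direction stable multi-matching has no infinite
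component. In particular, this holds whenever $\E D^3<\infty$.
\end{theorem}

The last assertion follows from $K\,\E[D^2;D>K]\leq\E[D^3;D>K]$. Heavier
tails can change the answer.

\begin{theorem}\label{th:perc}
The random direction stable multi-matching almost surely has an infinite
component in each of the following cases.
\begin{romlist}
\item $\PP(D>k)=\min\{1,(d/k)^\alpha\}$ for $k=1,2,\ldots$, where
$2<\alpha\leq3$ and the integer $d$ is large enough, depending on $\alpha$.
\item $\PP(D>k)=k^{-\alpha+o(1)}$ as $k\to\infty$, where $0<\alpha<2$.
\end{romlist}
\end{theorem}

For $\alpha=3$ in (i), the left side of \eqref{cond} is bounded in $K$. So
\eqref{cond} is sharp up to the value of the constant, and no moment of order
below $3$ excludes percolation. On the other hand, if $\alpha>2$ and
$\PP(D>k)=\varepsilon k^{-\alpha}$ for $k\geq1$, then \eqref{cond} holds with
$K=1$ for small $\varepsilon$. For power-law tails of exponent $\alpha$, there
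is thus always percolation if $\alpha<2$ and never if $\alpha>3$, and both
outcomes occur for each $\alpha\in(2,3]$.

Both theorems are proved through an exact criterion. Call a finite interval
of $\Z$ {\bf closed} if no edge has exactly one endpoint in it. Let $u_n$ be
the probability that $[1,n]$ is closed, with $u_0=1$.

\begin{prop}\label{prop:crit}
For any degree distribution, an infinite component exists almost surely if
$\sum_n nu_n<\infty$, and with probability zero otherwise.
\end{prop}

Our last result concerns edge lengths. Let $\PP^*$ and $\E^*$ refer to the
Palm version of the process. Let $M$ and $X$ be the maximum and the average
Euclidean length of the edges at the origin.

\begin{theorem}\label{th:len}
Consider the random direction stable multi-matching.
\begin{romlist}
\item Under \eqref{cond}, there are $c,C\in(0,\infty)$ such that
$ct^{-1/2}\leq\PP^*(M>t)\leq Ct^{-1/2}$ for $t\geq1$, and
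$\E^*X^{1/2}=\infty$.
\item For the laws in Theorem \ref{th:perc}(i), we have
$\PP^*(M>t)=O(t^{-\alpha/(\alpha+1)})$, and hence $\E^*X^{1/2}<\infty$.
\end{romlist}
\end{theorem}

Thus both parts of \cite[Theorem 1.2]{DHP} hold under a third moment, and
both can fail without it. We do not settle the other main question of
\cite{DHP}, namely percolation for $D\equiv2$ without prescribed directions.

As in \cite{DM,DHP,HPPS}, we compare the graph with the random walk that
counts right-stubs minus left-stubs. The difficulty is that the graph is
simple. A vertex needs many \emph{distinct} partners, so the number of
available stubs does not determine whether it can be matched.
Section~\ref{prel} sets up the relevant counts and proves Proposition
\ref{prop:crit}. Section~\ref{proofs} treats laws satisfying \eqref{cond},
Section~\ref{perc} treats power laws, and Section~\ref{open} lists open
problems.

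\section{Preliminaries}\label{prel}

By \eqref{rule}, the edges inside a finite interval $I\subset\Z$ depend only
on the marks in $I$. Let $\ell_I(x)$ and $r_I(x)$ be the numbers of left-stubs
and right-stubs at $x\in I$ that are not matched within $I$. Put
\begin{align*}
Z(I)&=\sum_{x\in I}\ell_I(x), & N(I)&=\#\{x\in I:\ell_I(x)>0\},\\
W(I)&=\sum_{x\in I}r_I(x), & H(I)&=\#\{x\in I:r_I(x)>0\}.
\end{align*}
All four vanish if $I$ is empty. {\bf Reflection} reverses the order of the
vertices and exchanges $L$ with $R$. It preserves the law of the marks and
exchanges $(Z,N)$ with $(W,H)$.

\begin{lemma}\label{le:basic}
Let $I=[a,b]$ be immediately followed by an interval $J$.
\begin{romlist}
\item $\ell_I(x)=(L_x-H[a,x-1])^+$ and $r_I(x)=(R_x-N[x+1,b])^+$.
\item $W(I)-Z(I)=\sum_{x\in I}(R_x-L_x)$.
\item $N(I)\leq N(I\cup J)\leq N(I)+N(J)$ and
$H(J)\leq H(I\cup J)\leq H(I)+H(J)$.
\item Changing one $L_x$ or $R_x$ by $1$ changes $Z(I)$ by at most $1$.
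\end{romlist}
\end{lemma}

\begin{proof}
Within $I$, the vertex $x$ is joined to the nearest $L_x$ of the vertices
counted by $H[a,x-1]$, or to all of them if there are fewer. This and
reflection give (i). Part (ii) holds because each edge uses one stub of each
kind. For (iii), note that $\ell_{I\cup J}=\ell_I$ on $I$ and
$\ell_{I\cup J}\leq\ell_J$ on $J$, and reflect.

By (i) and induction on $|I|$, each $\ell_I(x)$ is non-decreasing in the
$L$'s and non-increasing in the $R$'s, and the reverse holds for $r_I(x)$.
(This is a form of the monotonicity in \cite[Lemma 17]{HPPS} and \cite{DL}.)
So the change in (iv) moves $Z(I)$ and $W(I)$ in opposite directions, while by
(ii) their difference changes by $1$.
\end{proof}

Write $Z_t,N_t,W_t,H_t$ for the values on $[1,t]$, and let
\[
S_t=\sum_{x=1}^t(R_x-L_x)=W_t-Z_t,\qquad
\Delta_t=Z_t-Z_{t-1}=(L_t-H_{t-1})^+.
\]
Call $t$ an {\bf escape} if $\Delta_t>0$. Then $N_t$ counts the escapes up to
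time $t$. Let $\tau_m$ be the $m$th escape and put $\delta_m=\Delta_{\tau_m}$.
The walk $S$ is symmetric and non-degenerate, and $Z_t\geq-S_t$, so every
$\tau_m$ is a.s.\ finite. By Lemma \ref{le:basic}(i), all stubs are therefore
matched. In particular, $I$ is closed if and only if $Z(I)=W(I)=0$, which
depends only on the marks in $I$. A generic mark $(L,R)$ is always taken
independent of these processes.

\begin{proof}[Proof of Proposition \ref{prop:crit}]
If $(a,b)$ and $(c,e)$ are edges with $a<c<b<e$, then $(c,b)$ is an edge by
\eqref{rule}. So crossing edges lie in the same component, as observed in
\cite{DHP}. It follows that the smallest interval containing a finite
component is closed. Indeed, an edge leaving this interval would start at an
interior vertex outside the component, and would cross an edge of the
component that passes over that vertex. Hence a vertex has a finite component
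if and only if it lies in a closed interval.

If $\sum nu_n<\infty$, then a.s.\ only finitely many closed intervals contain
$0$. If all components were finite, then every $[-n,n]$ would be covered by
closed intervals meeting it, whose union is a closed interval. So there is
a.s.\ an infinite component.

Conversely, suppose that an infinite component exists with positive
probability, and call a vertex free if its component is infinite. By
ergodicity, the free vertices are a.s.\ unbounded in both directions.
Vertices $a<b$ are consecutive free vertices exactly when both are free and
$[a+1,b-1]$ is closed. By \eqref{rule}, deleting a closed interval from the
sequence of marks leaves the edges among the other vertices unchanged. So this
event has probability $qu_{b-a-1}$, where $q$ is the probability that $0$ and
$1$ are both free. Summing over $a\leq0<b$ gives
$1=q\sum_{n\geq0}(n+1)u_n$. Hence the sum is finite.
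\end{proof}

The next lemma lets us close an interval at bounded cost.

\begin{lemma}\label{le:pad}
For every integer $B\geq1$ there are $n_0$ and $c>0$ such that
$u_{n+n_0}\geq c\,\PP(S_n=0,\,Z_n\leq B)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Fix $d$ with $\mu(\{d\})>0$. Consider a block of $d$ vertices with mark
$(0,d)$ followed by $d-1$ vertices with mark $(d,0)$. It has no unmatched
left-stub, and its first $d$ vertices have one unmatched right-stub each. Let
$I$ be an interval with $Z(I)=W(I)\leq B$. Place $B$ such blocks immediately
before $I$ and their reflections immediately after $I$. This has a fixed
positive probability.

The blocks offer at least $B$ distinct partners on each side, so all stubs in
$I$ get matched. By Lemma \ref{le:basic}(ii), the enlarged interval has
equally many unmatched right-stubs and left-stubs. If it had any, there would
be a vertex $x$ in the left blocks and a vertex $y$ in the right blocks whose
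single spare stubs are both unused. Then $x$ and $y$ are not adjacent,
contradicting \eqref{rule}.
\end{proof}

\section{Proofs}\label{proofs}

Throughout this section we assume \eqref{cond}, so that $\E D^2<\infty$. Call
$t\geq0$ a {\bf low point} if $S_t=\min_{0\leq s\leq t}S_s$. Let $U(m)$ be the
expected number of low points $t<\tau_m$, and define
\[
\Gamma(j,m)=\sum_{t\geq0}\PP(H_t<j,\;N_t<m).
\]
The main estimate says that escapes have bounded size on average. Its proof
uses the classical device of splitting a walk at its minimum and reversing
one piece; see \cite[Chapter XII]{F}.

\begin{lemma}\label{le:main}
For all integers $j,m\geq1$ and $w\geq0$,
\begin{gather}
\E Z_{\tau_m}\leq2Km,\qquad \E W_{\tau_m}\leq2Km,\qquad
U(m)\leq8Km,\label{means}\\
\Gamma(j,m)\leq64K^2jm,\label{gamma}\\
\sum_{t\geq0}\PP(Z_t\leq w,\;H_t<j)\leq32K(w+1)j.\label{mixed}
\end{gather}
\end{lemma}

\begin{proof}
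Let $U_n$ and $\Gamma_n$ be defined like $U$ and $\Gamma$, using only times
$t<n$. Put $a_n(m)=\E Z_{\tau_m\wedge n}$ and $A_n=\sup_m a_n(m)/m$. Since
$\PP(R=L)\leq1/2$, we have $\PP(R<L)\geq1/4$. So after each low point the
running minimum of $S$ drops by at least $1$ with conditional probability at
least $1/4$. As $-S\leq Z$ and $Z$ is non-decreasing,
\[
U_n(m)\leq4a_n(m).
\]

Suppose that $H_t<j$ and $N_t<m$, and let $s$ minimize $S$ on $[0,t]$. Then
$s$ is a low point with $N_s<m$. Also $H[s+1,t]<j$, by Lemma
\ref{le:basic}(iii). The reflection of $[s+1,t]$ has walk
$i\mapsto S_{t-i}-S_t$, so it ends at a low point, with fewer than $j$
escapes. The two pieces have independent marks. Summing over their lengths
gives
\begin{equation}\label{split}
\Gamma_n(j,m)\leq U_n(j)\,U_n(m)\leq16A_n^2\,jm.
\end{equation}

Escapes with $L_t\leq K$ contribute at most $Km$ to $Z_{\tau_m\wedge n}$. For
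the others we use $\Delta_t\leq L_t\ind\{H_{t-1}<L_t\}$ and the independence
of $L_t$ from the past. This gives
$a_n(m)\leq Km+\E[L\,\Gamma_n(L,m);L>K]$. Writing $\eta=\E[D^2;D>K]$, we
conclude that
\[
A_n\leq K+16\eta A_n^2.
\]
Now $A_0=0$ and $A_{n+1}\leq A_n+\E L$, where $\E L\leq(K+\eta)/2\leq K$. If
$A_n\leq2K$, then $A_{n+1}\leq3K$, and hence
$A_{n+1}\leq K+144\eta K^2\leq2K$ by \eqref{cond}. Thus $A_n\leq2K$ for all
$n$.

Letting $n\to\infty$ proves \eqref{gamma} and the first and third bounds in
\eqref{means}. The second follows from Fatou's lemma, since optional stopping
gives $\E W_{\tau_m\wedge n}=a_n(m)$. Finally, the expected number of low
points with $S_s\geq-w$ is at most $4(w+1)$. The splitting used for
\eqref{split} therefore bounds the sum in \eqref{mixed} by $4(w+1)U(j)$.
\end{proof}

We shall build nearly closed intervals by joining two halves with equal
numbers of unmatched stubs. For this to work, no vertex should hold too large
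a share of them. For a list $(c_1,\ldots,c_p)$ of positive integers, define the
{\bf tails} $\kappa_a=c_a+\cdots+c_p$, with $\kappa_{p+1}=0$. Given
$B_1,B_2\geq1$, call the list {\bf regular} if, for every $a\leq p$,
\begin{equation}\label{reg}
\sum_{i=a}^pc_i\ind\{c_i>B_1\}\leq\frac{\kappa_a}8
\quad\text{and}\quad
c_a\leq\max\Big\{B_2,\frac{\kappa_a}{8B_1}\Big\}.
\end{equation}

\begin{lemma}\label{le:glue}
Let $I$ be immediately followed by $J$, with $W(I)=Z(J)$. List the positive
values of $r_I$ from right to left, and those of $\ell_J$ from left to right.
If both lists are regular, then $Z(I\cup J)<Z(I)+8B_1B_2$.
\end{lemma}

\begin{proof}
Let the lists be $(c_a)_{a\leq p}$ and $(c'_b)_{b\leq p'}$, with tails
$\kappa_a,\kappa'_b$, vertices $x_a,y_b$ and common sum $z$. For
$a\leq p+1$, say that $y_b$ is open at $a$ if it has fewer than $c'_b$
neighbours among $x_1,\ldots,x_{a-1}$. Say that $y_b$ is late if it is open at
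some $a$ with $\kappa_a<\kappa'_b/2$. Make the symmetric definitions for
$x_a$. By \eqref{rule}, $x_a$ and $y_b$ are adjacent exactly when $x_a$ is
open at $b$ and $y_b$ is open at $a$.

We claim that every late vertex has tail less than $8B_1B_2$. If not, take a
late vertex with the largest tail $\kappa$. By symmetry we may assume that it
is $y_b$, and that it is open at $a$, where $\kappa_a<\kappa/2$. Let $V$ be
the set of $i<a$ such that $x_i$ is open at $b$. All these $x_i$ are adjacent
to $y_b$, so $|V|<c'_b\leq\kappa/(8B_1)$. Each $i\in V$ has
$\kappa_i\leq2\kappa$, since otherwise $x_i$ would be late with a larger
tail. Hence \eqref{reg} gives
\[
\sum_{i\in V}c_i\leq B_1|V|+2\kappa/8\leq3\kappa/8.
\]
However, $x_1,\ldots,x_{a-1}$ offer $z-\kappa_a$ stubs. At most $z-\kappa$ of
them are matched to $y_1,\ldots,y_{b-1}$, and the rest belong to vertices
indexed by $V$. So $\sum_{i\in V}c_i\geq\kappa-\kappa_a>\kappa/2$. This
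contradiction proves the claim.

A vertex $y_b$ with a left-stub unmatched in $I\cup J$ is open at $p+1$, and
hence late. The tail of the first such vertex bounds the total number of
these stubs.
\end{proof}

Put $T_i=\tau_{i+1}-1$. The positive values of $\ell_{[1,T_i]}$ are
$\delta_1,\ldots,\delta_i$. Given $B,B_1,B_2$, call $i\geq1$ {\bf good} if
this list is regular and $W_{T_i}\leq B$.

\begin{lemma}\label{le:good}
The integers $B,B_1,B_2$ can be chosen so that, for every $m$, the expected
number of good $i\leq m$ is at least $m/2$.
\end{lemma}

\begin{proof}
We bound four ways of failing, each by $m/8$ in expectation. By
\eqref{gamma}, for any $b$,
\begin{equation}\label{ui}
\E\sum_{j\leq m}\delta_j\ind\{\delta_j>b\}
\leq\E[L\,\Gamma(L,m);L>b]\leq64K^2m\,\E[L^2;L>b].
\end{equation}

If the first condition in \eqref{reg} fails for $i$, then
$\sum_{j=a}^i\delta_j\ind\{\delta_j>B_1\}>(i-a+1)/8$ for some $a\leq i$. We
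use the covering argument of the Hardy--Littlewood maximal inequality. Take
the largest such $i\leq m$, remove its interval $[a,i]$, and repeat to the
left of $a$. The resulting intervals are disjoint and cover all such $i$. So
there are at most $8\sum_{j\leq m}\delta_j\ind\{\delta_j>B_1\}$ such indices.
If the second condition fails for $i$, then some $j\leq i$ has $\delta_j>B_2$
and $i-j+1<8B_1\delta_j$. There are at most
$8B_1\sum_{j\leq m}\delta_j\ind\{\delta_j>B_2\}$ such indices $i\leq m$. By
\eqref{ui}, we may choose $B_1$ and then $B_2$ to make each expectation at
most $m/8$.

Next, the expected number of $i\leq m$ with $L_{\tau_{i+1}}>h$ is at most
\[
\E[\Gamma(L,m+1);L>h]\leq128K^2m\,\E[L;L>h].
\]
Fix an integer $h$ that makes this at most $m/8$. Any remaining index that is
not good has $H_{T_i}<h$ and $W_{T_i}>B$. The expected number of these is at
most
\[
\sum_t\PP(H_t<h,\,W_t>B,\,N_t\leq m)
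=\sum_t\PP(N_t<h,\,Z_t>B,\,H_t\leq m),
\]
where the equality is by reflection. Consider the event on the right with
$N_t=i$, where $1\leq i<h$, and let $J=[\tau_i+1,t]$. Then
$Z_{\tau_i}=Z_t>B$ and $H(J)\leq m$. Moreover $Z(J)\leq W_{\tau_i}$, since
$J$ contains no escape and so all its left-stubs are matched within $[1,t]$.
The marks after $\tau_i$ are i.i.d.\ and independent of the past. By
\eqref{mixed}, the sum is therefore at most
\[
32K(m+1)\sum_{1\leq i<h}\E[W_{\tau_i}+1;\,Z_{\tau_i}>B].
\]
By \eqref{means} and dominated convergence, this is at most $m/8$ for all $m$
once $B$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:none}]
Let $G(z,w)$ be the event that some good $i$ has $Z_{T_i}=z$ and $W_{T_i}=w$.
Distinct indices give distinct values of $z$. By \eqref{means},
$\PP(Z_{\tau_m}>8Km)\leq1/4$, so Lemma \ref{le:good} yields
\[
\sum_{z=1}^{8Km}\sum_{w=0}^B\PP(G(z,w))\geq m/4.
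\]
Applying the Cauchy--Schwarz inequality and letting $m\to\infty$, we get
\[
\sum_{z\geq1}\sum_{w=0}^B\PP(G(z,w))^2=\infty.
\]

The summand is the probability that $G(z,w)$ occurs both for the marks at
$1,2,\ldots$ and for the reflected marks at $0,-1,\ldots$. In that case we
obtain intervals $I=[a,0]$ and $J=[1,b]$ with $W(I)=Z(J)=z$ and
$Z(I)=W(J)=w$, to which Lemma \ref{le:glue} applies. Their union contains $0$,
has equally many right-stubs and left-stubs, and satisfies
$Z(I\cup J)\leq B':=B+8B_1B_2$. Distinct pairs $(z,w)$ give distinct unions.
Hence the expected number of such intervals is infinite, that is,
\[
\sum_n n\,\PP(S_n=0,\,Z_n\leq B')=\infty.
\]
Lemma \ref{le:pad} gives $\sum nu_n=\infty$, and Proposition \ref{prop:crit}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:len} (i)]
Give the point at the origin the label $0$. Let $M'$ be the largest label of
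a right neighbour of $0$, with $M'=0$ if there is none. By Lemma
\ref{le:basic}(i), $M'>t$ if and only if $R_0>N_t$.

A non-degenerate centred walk of finite variance satisfies
$\PP(S_1>0,\ldots,S_n>0)\leq C(n+1)^{-1/2}$; see
\cite[XII.7 and XVIII.5]{F}. Splitting $[0,t]$ at the last minimum of $S$
therefore gives
\begin{equation}\label{occ}
\sum_{t<n}\PP(N_t<j)\leq C\,U(j)\sqrt n\leq C'j\sqrt n.
\end{equation}
The terms are non-increasing in $t$, so
$\PP^*(M'>t)\leq C'\,\E R/\sqrt t$ for $t\geq1$.

For the lower bound we start, as in \cite{HPPS,DHP}, from the central limit
theorem. Together with reflection, it gives
\[
c\sqrt n\leq\E(-S_n)^+\leq\E Z_n=\sum_{t<n}\E(R-N_t)^+.
\]
By \eqref{occ}, the event $\{D>h\}$ contributes at most
$C'\sqrt n\,\E[D^2;D>h]$ to the right side. This is at most $c\sqrt n/2$ for
a large fixed $h$. Hence
\[
\sum_{t<n}\PP^*(M'>t,\,D_0\leq h)\geq c\sqrt n/(2h).
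\]
By the upper bound, the terms with $t<\varepsilon n$ contribute at most half
of this amount, for a small fixed $\varepsilon$ and all large $n$.
Monotonicity now gives $\PP^*(M'>t,\,D_0\leq h)\geq c't^{-1/2}$ for $t\geq1$.

The position of point $n$ is independent of the marks, and lies in $[n/2,2n]$
except with exponentially small probability. So both bounds carry over to
Euclidean lengths, with other constants. Left-edges are handled by symmetry.
Finally, $X\geq M/h$ on $\{D_0\leq h\}$, so $\E^*X^{1/2}=\infty$.
\end{proof}

\section{Percolation for power-law degrees}\label{perc}

We begin with the laws in Theorem \ref{th:perc}(i). Until that part is
proved, constants $c,C,C_0,C_1$ depend only on $\alpha$, and in particular
not on $d$. Let $g(x)=\E(L-x)^+$, a convex non-increasing function. Since
$\frac12\PP(D>2x)\leq\PP(L>x)\leq\PP(D>x)$, for $x\geq d$ we have
\begin{equation}\label{tails}
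c(d/x)^\alpha\leq\PP(L>x)\leq C(d/x)^\alpha,\qquad
cd^\alpha x^{1-\alpha}\leq g(x)\leq Cd^\alpha x^{1-\alpha}.
\end{equation}
Also $\E D^2\leq Cd^2$. Define
\[
\theta=\frac1{\alpha+1},\qquad k_t=d\,(t/d)^\theta,\qquad n_t=\E N_t=\E H_t.
\]
Then $td^\alpha=k_t^{\alpha+1}$. Since $\alpha\leq3$, we have
$\theta\geq1/4$, and so
\begin{equation}\label{fluct}
t\,\E D^2\leq Ck_t^4/d\qquad(t\geq d).
\end{equation}
We will show that $N_t$ and $H_t$ are of order $k_t$. Then $Z_t$ is of order
$k_t^2$, and \eqref{fluct} makes its fluctuations negligible. This is the
source of the exponent $3$. In the proofs below we write $k=k_t$.

\begin{lemma}\label{le:upper}
For $t\geq d$ we have $\E Z_t\leq C_0k_t^2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the last time in $[0,t]$ with $H_\sigma<k$. Then
$W_\sigma\leq k^2+\sum_{s\leq t}(R_s-k)^+$ and $Z_\sigma=W_\sigma-S_\sigma$.
For $\sigma+1<s\leq t$ we have $\Delta_s\leq(L_s-k)^+$, and the same bound
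with $k$ added holds for $s=\sigma+1$. Therefore
\[
Z_t\leq k^2+k+\max_{s\leq t}|S_s|
+\sum_{s\leq t}\big[(L_s-k)^++(R_s-k)^+\big].
\]
Take expectations, using Doob's inequality, \eqref{fluct} and
$tg(k)\leq Ck^2$.
\end{proof}

Next we show in two ways that an upper bound on $n_t$ prevents $H_t$ from
being small.

\begin{lemma}\label{le:rough}
Let $A\geq1$ and $t\geq d$, and suppose that $n_t\leq Ak_t$. Then
$\PP(H_t<x)\leq C_A(x/k_t)^{12}$ for all $x\geq1$, where $C_A$ depends only
on $\alpha$ and $A$.
\end{lemma}

\begin{proof}
By reflection it suffices to consider $N_t$. Lemma \ref{le:basic}(iii),
applied at the times $\tau_j,\tau_{2j},\ldots$, gives
$\PP(N_t\geq ij)\leq\PP(N_t\geq j)^i$. Take $j=\lceil2Ak\rceil\leq3Ak$ and use
Markov's inequality. For $s\leq t$ and $b\geq1$ we get
\[
\PP(H_s\geq bk)\leq\PP(N_t\geq bk)\leq2^{1-b/(3A)}.
\]
The number of $s\in[1,t]$ with $L_s>bk$ is binomial, with mean
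$m\geq cb^{-\alpha}k$ by \eqref{tails}. Each such $s$ is an escape unless
$H_{s-1}\geq bk$. By independence, the expected number of exceptions is at
most $m2^{1-b/(3A)}$. The Chernoff and Markov inequalities give
\[
\PP(N_t<m/4)\leq e^{-m/8}+8\cdot2^{-b/(3A)}.
\]
Put $v=x/k$. We may assume that $v\leq\min\{1,(c/4)^2\}$, since otherwise the
claim holds for a large $C_A$. Choose $b\geq1$ with $cb^{-\alpha}=4\sqrt v$.
Then $m/4\geq k\sqrt v=x/\sqrt v\geq\max\{x,v^{-1/2}\}$. Both terms in the
last display thus decay exponentially in a power of $1/v$, which proves the
lemma.
\end{proof}

By \eqref{tails}, we can fix $\gamma\in(0,1)$, depending only on $\alpha$,
such that
\begin{equation}\label{gam}
t\,g(2\gamma k_t)\geq(C_0+1)k_t^2
\qquad\text{for }t\geq t_0:=\gamma^{-1/\theta}d.
\end{equation}
The condition $t\geq t_0$ says that $\gamma k_t\geq d$. It is essential in
the next lemma that $\gamma$ does not depend on $A$.

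\begin{lemma}\label{le:conc}
Let $A\geq1$ and $t\geq t_0$, and suppose that $n_s\leq Ak_s$ for all
$s\leq t$. Then $\PP(H_t\leq\gamma k_t)\leq C'_A/d$, where $C'_A$ depends
only on $\alpha$ and $A$.
\end{lemma}

\begin{proof}
Put $\varepsilon=(\gamma/A)^{1/\theta}$. We may assume that
$d\geq1/\varepsilon$. Then $w=\lfloor\varepsilon t\rfloor$ satisfies
$w\geq\varepsilon t/2$ and $n_w\leq Ak_w\leq\gamma k$. Let $\mathcal F_t$ be
generated by the marks in $[1,t]$, and define
\[
Y=\E[Z_{t+w}-Z_t\mid\mathcal F_t]
=\sum_{s=0}^{w-1}\E[g(H_{t+s})\mid\mathcal F_t].
\]
We have $H_{t+s}\leq H_t+H[t+1,t+s]$. The last term is independent of
$\mathcal F_t$ and has mean $n_s\leq\gamma k$. Jensen's inequality gives
$Y\geq w\,g(H_t+\gamma k)$. By \eqref{gam},
\[
Y\geq(C_0+1)k^2w/t\qquad\text{on }\{H_t\leq\gamma k\}.
\]
On the other hand, $\E\Delta_{s+1}=\E g(H_s)=\E g(N_s)$ is non-increasing in
$s$. Hence $\E Y\leq(w/t)\E Z_t\leq C_0k^2w/t$, by Lemma \ref{le:upper}. So
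$H_t\leq\gamma k$ implies $Y-\E Y\geq\varepsilon k^2/2$.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a
square-integrable function $f$ of independent variables satisfies
$\Var f\leq\sum_i\E(f-f_i)^2$, for any functions $f_i$ that do not depend on
the $i$th variable. By Lemma \ref{le:basic}(iv), replacing the mark at $i$ by
$(0,0)$ changes $Z_s$ by at most $D_i$. Thus $\Var Z_s\leq s\,\E D^2$, and
\[
\Var Y\leq\big(\sqrt t+\sqrt{t+w}\big)^2\E D^2\leq6t\,\E D^2.
\]
Chebyshev's inequality and \eqref{fluct} now bound $\PP(H_t\leq\gamma k)$ by
$C/(\varepsilon^2d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perc} (i)]
Suppose that $t\geq t_0$, that $n_s\leq Ak_s$ for all $s\leq t$, and that
$d\geq C_AC'_A$. The geometric mean of the bounds in Lemmas \ref{le:rough}
and \ref{le:conc} gives $\PP(H_t<x)\leq(x/k)^6$ for $1\leq x\leq\gamma k$. By
\eqref{tails}, $\E(L\wedge k)^6\leq Cd^\alpha k^{6-\alpha}$. Therefore
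\begin{equation}\label{rate}
\PP(L>H_t)\leq\PP(L>\gamma k)+k^{-6}\,\E(L\wedge k)^6
\leq C_1(d/k)^\alpha=C_1(t/d)^{\theta-1},
\end{equation}
where $C_1$ does not depend on $A$.

Now fix $A=\gamma^{-1/\theta}+1+C_1/\theta$, and then take $d\geq C_AC'_A$. We
prove by induction that $n_t\leq Ak_t$ for all $t$. For $t\leq d$ this follows
from $n_t\leq t\leq k_t$. If $t\geq d$ and the bound holds up to time $t$,
then \eqref{rate} applies at every time in $[t_0,t]$. Hence
\[
n_{t+1}=\sum_{s=0}^t\PP(L>H_s)
\leq t_0+1+C_1\sum_{s=1}^t(s/d)^{\theta-1}
\leq t_0+1+C_1k_t/\theta\leq Ak_{t+1}.
\]
This completes the induction. Lemma \ref{le:rough} with $x=1$ now gives
$u_t\leq\PP(H_t=0)\leq C_Ak_t^{-12}=O(t^{-3})$. So $\sum tu_t<\infty$, and
Proposition \ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:len} (ii)]
With $M'$ as in part (i), reflection and \eqref{rate} give
\[
\PP^*(M'>t)=\PP(L>H_t)=O(t^{-\alpha/(\alpha+1)}).
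\]
Pass to Euclidean lengths as before, and note that $X\leq M$ and
$\alpha/(\alpha+1)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:perc} (ii)]
If $[1,n]$ is closed, then it contains no escape, and so
\begin{equation}\label{nec}
L_t\leq H_{t-1}\leq W_{t-1}=S_{t-1}\qquad\text{for all }1\leq t\leq n.
\end{equation}
Choose $\beta$ with $1/(1+\min\{\alpha,1\})<\beta<1/\alpha$, and put
$y=n^\beta$. By considering the first time that $S$ exceeds $y$, we see that
\eqref{nec} forces one of the following events.
\begin{romlist}
\item $L_t\leq y$ for all $t\leq n$.
\item $L_t\leq y$ and $D_t>4y$ for some $t\leq n$.
\item The walk with steps $(R_t-L_t)\ind\{D_t\leq4y\}$ exceeds $y$ by time
$n$.
\end{romlist}
The first has probability at most $\exp(-n^{1-\alpha\beta+o(1)})$. The second
has probability at most $ne^{-y/2}$, by Hoeffding's inequality.

Given the degrees, the walk in the third event is formed from
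$V=\sum_{t\leq n}D_t\ind\{D_t\leq4y\}$ independent fair signs. Its conditional
probability is thus at most $\exp(-y^2/(2V))$. By the choice of $\beta$, there
is $\eta\in(0,1/2)$ such that
$\E V\leq ny^{(1-\alpha)^++o(1)}\leq y^{2-2\eta}$ for large $n$. Since
$e^x\leq1+2x$ on $[0,1]$, we have $\E e^{V/(4y)}\leq e^{\E V/(2y)}$. Hence the
third event has probability at most
\[
\exp(-y^\eta/2)+\PP(V>y^{2-\eta})
\leq\exp(-y^\eta/2)+\exp\big(y^{1-2\eta}/2-y^{1-\eta}/4\big).
\]
So $u_n$ decays faster than any power of $n$, and Proposition
\ref{prop:crit} applies.
\end{proof}

The last proof uses only the inequalities $L_t\leq S_{t-1}$. In the multigraph
of \cite{DM}, these say that the first right-edge at $0$ is longer than $n$.
That edge therefore has finite mean length when $1<\alpha<2$. Consequently
\cite[Theorem 4.1]{DM}, which asserts an infinite mean whenever $\E D<\infty$,
needs a stronger hypothesis. We have not used that theorem.

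\section{Open problems}\label{open}

\subsubsection*{The random direction stable multi-matching}

Does every law with $\PP(D>k)$ of order $k^{-2}$ percolate? For fixed
$\alpha\in(2,3]$, the family $\PP(D>k)=\min\{1,\lambda k^{-\alpha}\}$ does not
percolate for small $\lambda$, but does for $\lambda=d^\alpha$ with $d$ a
large integer. Is there a single critical value of $\lambda$?

\subsubsection*{The stable multi-matching}

Percolation for $D\equiv2$ without prescribed directions still rests on the
simulation evidence in \cite{DHP}. Our methods do not apply to that scheme,
because the edges inside an interval then depend on the points outside it.

\end{document}
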